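\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\title[Geometry of the center of quantum Kac-Moody algebras]{Geometry of the center of quantum Kac-Moody algebras at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Concini, Hernandez and Reshetikhin realized the Frobenius center of an untwisted quantum affine algebra at an odd root of unity as the ring of functions on a dual Poisson group. We prove such a realization for every symmetrizable Kac-Moody algebra and, with a suitable integral form and Cartan twist, for every root of unity. In infinite type, at odd orders which are not too small, we show that the whole center is a Poisson Hopf algebra. Finally we classify all symplectic leaves of the dual of the analytic loop group at generic central charge, which extends and corrects the known parametrization of holomorphic leaves.
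\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\g$ be a symmetrizable Kac-Moody algebra and $\U_\e(\g)$ the non-restricted specialization of its quantum group at a root of unity $\e$. Suitable powers of the Chevalley generators are central, and they generate a Poisson algebra $Z_\e$, the Frobenius center. When $\g$ is of finite type and $\e$ has odd order, $\Spec Z_\e$ is the dual Poisson group of $\g$, and its symplectic leaves govern the representation theory \cite{DK, DKP1, DKP2}.

Much more is now known in finite type. Tanisaki computed the center at even orders \cite{Ta}. Losev, Tsymbaliuk and Vu \cite{LTV} treated odd and even orders together, very small ones excepted, by means of a Cartan twist going back to Sevostyanov. Multiparameter versions are studied in \cite{AAY, GG}.

For untwisted affine algebras and odd orders, Beck and Kac \cite{BK} described the Poisson group at trivial central charge (see also \cite{Ga}). De Concini, Hernandez and Reshetikhin \cite[Theorem 7.1]{DHR} did so with central charge, and related the leaves to $G$-bundles on an elliptic curve. Damiani computed the center, as an algebra, for untwisted and twisted affine types at odd orders \cite{Da1, Da2}. These works use root vectors and loop coordinates, which are not available for other Kac-Moody algebras. We know of no earlier realization in indefinite type, or in affine type at even orders.

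We prove the following.

\begin{itemize}
\item For every symmetrizable $\g$ and every $\e$, the Frobenius center is isomorphic, as a Poisson Hopf algebra, to the ring of functions on the dual Poisson group of a Kac-Moody algebra $\g_\e$ (Theorem \ref{main}). Typically $\g_\e$ is $\g$ or its Langlands dual. Even orders are covered by allowing a Cartan twist. Small orders are covered by an integral form which agrees with that of De Concini and Kac when the order is large enough.

\item If $\g$ is indecomposable of infinite type, and the order is odd and not too small, the whole center of the De Concini-Kac algebra is a Poisson Hopf algebra. Its spectrum is an extension of the dual Poisson group by a pro-unipotent group (Theorem \ref{full}). So the finite Harish-Chandra covering of the finite type has no counterpart.

\item At generic central charge we classify all symplectic leaves of the analytic dual group of \cite{DHR} (Theorem \ref{leaves}). The answer, which amends \cite[Theorem 7.2]{DHR}, is the correspondence
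\begin{equation*}
\begin{split}
\{\text{leaves}\}\ \leftrightarrow\ &\big(\{\text{semistable $G$-bundles}\}\times\CC^*\big)\\
&\sqcup\ \{\text{unstable $G$-bundles up to translation}\}.
\end{split}
\end{equation*}
\end{itemize}

The realization is proved without coordinates, by computing the cotangent Lie bialgebra of $\Spec Z_\e$. This strategy belongs to Drinfeld's quantum duality principle, and it is used for finite root systems in \cite{AAY, GG}. To make it work in general we prove a triangular decomposition for our integral form (Proposition \ref{tri}) and a nilpotence identity valid at all orders (Lemma \ref{two}). The Gabber-Kac theorem then takes care of the imaginary roots. The Cartan matrix of $\g_\e$ is the one found by Lusztig for the Frobenius morphism of the divided power form \cite[Chapter 35]{Lu}; for that morphism at small orders in finite type, see \cite{Le}.

Section \ref{prel} fixes the Cartan data and defines the dual Poisson group. In Section \ref{spec} we construct the specialization, starting with ranks one and two. The realization is proved in Section \ref{real}, and the whole center is studied in Section \ref{center}. Section \ref{symp} deals with symplectic leaves, and Section \ref{conc} lists what is left open.

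\section{Preliminary notions}\label{prel}

This section introduces the objects which appear on the geometric side of the main theorem.

\subsection{Cartan data and roots of unity}

Let $(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix, and let $d_i$ be positive integers with $d_ia_{ij}=d_ja_{ji}$. Put $Q=\bigoplus_i\ZZ\alpha_i$. A \emph{datum} consists of a lattice $Y$, a pairing $Q\times Y\to\ZZ$ written $\alpha(y)$, and elements $\kappa_i,\lambda_i\in Y$ such that
$$\alpha_j(\kappa_i)=\alpha_i(\lambda_j),\qquad \alpha_j(\kappa_i+\lambda_i)=2d_ia_{ij}.$$
It is \emph{standard} if $\kappa_i=\lambda_i$ for all $i$.

Let $\e$ be a root of unity, possibly $1$, and let $\ell_i$ be the order of $\e^{2d_i}$. We always assume
\begin{equation}\label{adm}
\e^{\ell_i\alpha_i(y)}=1\qquad(i\in I,\ y\in Y).
\end{equation}
This is necessary for $E_i^{\ell_i}$ to commute with the Cartan generators. Put
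$$Y_\e=\{y\in Y\mid \e^{\alpha_i(y)}=1\text{ for all }i\}.$$
By (\ref{adm}) and the identity $\alpha_j(\kappa_i)=\alpha_i(\lambda_j)$, the elements $\ell_i\kappa_i$, $\ell_i\lambda_i$ lie in $Y_\e$. We fix a sublattice $X\subset Y_\e$ of finite index containing them, for example $X=Y_\e$.

Condition (\ref{adm}) is automatic if the order of $\e$ is odd and prime to the $d_i$. There is also a datum for which it holds for every $\e$. Order $I$, let $Y$ be free on the symbols $\kappa_i,\lambda_i$, and let $\alpha_j(\kappa_i)=\alpha_i(\lambda_j)$ be $2d_ia_{ij}$, $2d_i$ or $0$ according as $i<j$, $i=j$ or $i>j$. Then $\alpha_i(Y)\subset 2d_i\ZZ$. This is a Kac-Moody version of the even part algebra of \cite{LTV}.

\subsection{The Lie bialgebra $\g_\e$}

Put
$$\h=\CC\otimes Y=\CC\otimes X,\qquad \beta_i=\ell_i\alpha_i,\qquad h_i=\frac{\kappa_i+\lambda_i}{2d_i\ell_i},\qquad a^\e_{ij}=\beta_j(h_i)=\frac{a_{ij}\ell_j}{\ell_i}.$$
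The $a^\e_{ij}$ are integers, because $\e^{2d_ia_{ij}\ell_j}=\e^{2d_j\ell_ja_{ji}}=1$. They form a generalized Cartan matrix symmetrized by the $\ell_i^2d_i$. It equals $(a_{ij})$ if the order of $\e^2$ is prime to all $d_i$, and it is the transpose if this order is divisible by all $d_i$.

Let $\g_\e$ be the Lie algebra generated by the abelian Lie algebra $\h$ and by elements $x_i^\pm$ of degree $\pm\beta_i$, with relations
$$[y,x_i^\pm]=\pm\beta_i(y)x_i^\pm,\qquad [x_i^+,x_j^-]=\delta_{ij}h_i,\qquad (\ad x_i^\pm)^{1-a_{ij}^\e}x_j^\pm=0\quad(i\ne j).$$
We have $\g_\e=\n^-\oplus\h\oplus\n^+$. We use the Gabber-Kac theorem in the following form \cite[Theorem 9.11, Lemma 1.5]{Ka}.

\begin{thm}\label{gk}
A $Q$-graded ideal of $\g_\e$ which meets $\h$ trivially is zero.
\end{thm}

Linear independence of the roots on $\h$, or of the coroots, is not needed. Indeed $h_i\neq0$, so the statement only says that no non-zero homogeneous element of $\n^\pm$ of non-simple degree commutes with all $x_i^\mp$. This depends on the Cartan matrix alone.

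We give $\g_\e$ the cobracket
\begin{equation}\label{cob}
\delta(\h)=0,\qquad \delta(x_i^+)=\ell_i\kappa_i\wedge x_i^+,\qquad \delta(x_i^-)=\ell_i\lambda_i\wedge x_i^-.
\end{equation}
For a standard datum this is the usual one. That it is well defined in general will also follow from the proof of Theorem \ref{main}.

\subsection{Dual Poisson groups}

If $\m$ is the augmentation ideal of a commutative Poisson Hopf algebra, then $\m/\m^2$ is a Lie bialgebra. Its bracket is induced by $\{\,,\}$ and its cobracket by $\Delta-\Delta^{op}$.

\begin{defi}\label{dual}
A dual Poisson group of $(\g_\e,X)$ is an affine Poisson group scheme $H=T\ltimes N$, with $T=\Spec\CC[X]$ and $N$ pro-unipotent, together with an isomorphism of Lie bialgebras $\m/\m^2\simeq\g_\e$ under which restriction to $T$ and to $N$ become the projections of $\g_\e$ onto $\h$ and onto $\g_\e/\h$.
\end{defi}

\begin{lem}\label{uniq}
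The Poisson group $H$ is unique up to isomorphism.
\end{lem}

\begin{proof}
The cobracket determines the Lie algebra of $N$ and the action of the Lie algebra of $T$ on it. Since $N$ is pro-unipotent and $T$ is connected, it determines the group $H$.

Let $B$ be the difference of two brackets as in the definition. Its values lie in $\m^2$. For a tangent vector $\xi$ at $1$ put $\partial_\xi=(\xi\otimes\mathrm{id})\Delta$. Applying $\xi\otimes\mathrm{id}$ to
$$\Delta B(a,b)=\sum B(a_{(1)},b_{(1)})\otimes a_{(2)}b_{(2)}+a_{(1)}b_{(1)}\otimes B(a_{(2)},b_{(2)})$$
gives $\partial_\xi B(a,b)=B(\partial_\xi a,b)+B(a,\partial_\xi b)$. So $B(a,b)$ vanishes to infinite order at $1$. It is a function on a connected algebraic quotient of $H$, hence it is zero.
\end{proof}

Suppose that the datum is standard and that $\h$ has a non-degenerate symmetric form with $(\kappa_i,y)=\alpha_i(y)$. Then (\ref{cob}) comes from the usual Manin triple in $\g_\e\oplus\g_\e$, and $H$ is the group of pairs $(tu_+,t^{-1}u_-)$ in the product of the two formally completed Borel groups. In untwisted affine type $\CC[H]$ is thus the ring of polynomials in torus characters and Taylor coefficients used in \cite{DHR}, with the same bracket up to normalization.

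\section{Quantum Kac-Moody algebras and their specializations}\label{spec}

We define a specialization at an arbitrary root of unity, and we prove that it is a Hopf algebra with a triangular decomposition (Proposition \ref{tri}).

\subsection{Definition}

Put $q_i=q^{d_i}$. The $\CC(q)$-algebra $\U_q$ is generated by the group algebra of $Y$, with basis $K_y$, and by elements $E_i,F_i$ of degrees $\pm\alpha_i$. Write $K_i=K_{\kappa_i}$, $L_i=K_{-\lambda_i}$ and
$$\sigma_i(x)=E_ix-K_ixK_i^{-1}E_i,\qquad \tau_i(x)=F_ix-L_ixL_i^{-1}F_i.$$
The relations are
$$K_yE_i=q^{\alpha_i(y)}E_iK_y,\qquad K_yF_i=q^{-\alpha_i(y)}F_iK_y,$$
$$[E_i,F_j]=\delta_{ij}(q_i-q_i^{-1})(K_i-L_i),\qquad \sigma_i^{1-a_{ij}}(E_j)=\tau_i^{1-a_{ij}}(F_j)=0\quad(i\neq j).$$
It is a Hopf algebra in which the $K_y$ are group-like and
$$\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes L_i+1\otimes F_i.$$
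It has the usual triangular decomposition $\U_q=\U_q^-\otimes\CC(q)[Y]\otimes\U_q^+$; see \cite[Section 3.2]{Lu}, and \cite{PHR} for the multiparameter case. For a standard datum it is the Drinfeld-Jimbo algebra, with generators rescaled by $q_i-q_i^{-1}$.

Let $A$ be the local ring of $\CC[q]$ at $\e$, and $\hbar=q/\e-1$. Put
$$e_i=E_i^{\ell_i},\qquad f_i=F_i^{\ell_i},\qquad D_i^+=\hbar^{-1}[e_i,\,\cdot\,],\qquad D_i^-=\hbar^{-1}[f_i,\,\cdot\,].$$
These are the derivations which define the quantum coadjoint action of \cite{DK}.

\begin{defi}
$\U_A$ is the smallest $A$-subalgebra of $\U_q$ which contains the $E_i,F_i,K_y$ and is stable under all $D_i^\pm$. We put $\U_\e=\U_A/\hbar\U_A$.
\end{defi}

Let $\U_A^+$ be the smallest $A$-subalgebra containing the $E_i$ and stable under the $D_i^+$. Define $\U_A^-$ likewise, and put $\U_A^0=A[Y]$. Each homogeneous component of $\U_A^\pm$ is spanned by finitely many expressions in the generators, so it is a free $A$-module.

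\subsection{Rank one}

Let $R_i$ be the subalgebra $A[F_i]\,\U_A^0\,A[E_i]$.

\begin{lem}\label{one}
(a) $D_i^+(K_y)\in Ae_iK_y$, $D_i^-(K_y)\in Af_iK_y$, and $D_i^\pm(R_i)\subset R_i$.

(b) $D_i^+(f_i)\equiv c_i(K_i^{\ell_i}-L_i^{\ell_i})$ modulo $\hbar R_i$, with $c_i\in\CC^*$.

(c) Modulo $\hbar R_i\otimes R_i$ we have
$$\Delta(e_i)\equiv e_i\otimes1+K_i^{\ell_i}\otimes e_i,\qquad \Delta(f_i)\equiv f_i\otimes L_i^{\ell_i}+1\otimes f_i.$$
\end{lem}

\begin{proof}
The statements on $K_y$ follow from (\ref{adm}). The element $K_iL_i$ commutes with $E_i$ and $F_i$, so the usual $\mathfrak{sl}_2$ formula holds:
$$E_i^mF_i^n=\sum_{k\geq0}\begin{bmatrix}m\\k\end{bmatrix}_{q_i}\begin{bmatrix}n\\k\end{bmatrix}_{q_i}F_i^{n-k}\,\Pi_k\,E_i^{m-k},$$
$$\Pi_k=\prod_{r=1}^k(q_i^r-q_i^{-r})\big(q_i^{k+r-m-n}K_i-q_i^{m+n-k-r}L_i\big).$$
For $(m,n)=(\ell_i,1)$ or $(1,\ell_i)$, the term $k=1$ is divisible by $q_i^{\ell_i}-q_i^{-\ell_i}$, hence by $\hbar$. This proves (a).

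The Gaussian binomials with upper entry $\ell_i$ and $0<k<\ell_i$ are divisible by $\hbar$. With the $q$-binomial theorem this gives (c). It also shows that for $m=n=\ell_i$ the terms with $0<k<\ell_i$ are divisible by $\hbar^2$. In $\Pi_{\ell_i}$ the scalar factor has a simple zero at $\e$. The other factor specializes to a non-zero multiple of $\prod_{\zeta^{\ell_i}=1}(K_i-\zeta L_i)=K_i^{\ell_i}-L_i^{\ell_i}$. This proves (b).
\end{proof}

\subsection{Rank two}

\begin{lem}\label{two}
Let $i\neq j$ and $m=1-a_{ij}\ell_j$.

(a) We have $(D_i^+)^m(e_j)\in\sum_{k=0}^{m-1}A\,(D_i^+)^k(e_j)\,e_i^{m-k}$.

(b) If $\ell_i>-a_{ij}$, then $D_i^+(E_j)$ lies in the $A$-algebra generated by $E_i,E_j$.

\noindent The same holds with $D_i^-$, $f$, $F$ in place of $D_i^+$, $e$, $E$.
\end{lem}

\begin{proof}
Let $\mathsf L,\mathsf R$ be left and right multiplication by $E_i$. They commute. We have
$$\sigma_i(xy)=\sigma_i(x)y+K_ixK_i^{-1}\sigma_i(y).$$
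So $\sigma_i^m(e_j)$ is a linear combination of products of $\ell_j$ factors $\sigma_i^{n_r}(E_j)$ with $\sum n_r=m$. In each product some $n_r$ exceeds $-a_{ij}$. Hence
$$0=\sigma_i^m(e_j)=\prod_{s=0}^{m-1}(\mathsf L-q^{b_s}\mathsf R)\,e_j,\qquad b_s=(\ell_j\alpha_j+s\alpha_i)(\kappa_i).$$
The polynomial $\mathsf L-q^{b_s}\mathsf R$ divides
$$\hbar^{-1}(\mathsf L^{\ell_i}-q^{\ell_ib_s}\mathsf R^{\ell_i})=D_i^++u_s\mathsf R^{\ell_i},\qquad u_s=\hbar^{-1}(1-q^{\ell_ib_s}),$$
and $u_s\in A$ because $\ell_i\kappa_i\in Y_\e$. Therefore $\prod_s(D_i^++u_s\mathsf R^{\ell_i})e_j=0$, which gives (a).

In case (b) we have $0=\sigma_i^{\ell_i}(E_j)=\prod_{s=0}^{\ell_i-1}(\mathsf L-q^{\alpha_j(\kappa_i)+2d_is}\mathsf R)E_j$. This product is congruent to $\mathsf L^{\ell_i}-\mathsf R^{\ell_i}$ modulo $\hbar A[\mathsf L,\mathsf R]$, and (b) follows. For the negative part, use $\tau_i$ and $\lambda_i$.
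\end{proof}

\begin{rem}\label{dk}
If $\ell_i>-a_{ij}$ for all $i\neq j$, Lemmas \ref{one}(a) and \ref{two}(b) show that $\U_A$ is generated by the $E_i,F_i,K_y$. Then $\U_\e$ is the De Concini-Kac specialization.
\end{rem}

\subsection{Arbitrary rank}

\begin{prop}\label{tri}
Multiplication gives $\U_A^-\otimes_A\U_A^0\otimes_A\U_A^+\simeq\U_A$, and $\U_A$ is a Hopf algebra over $A$. The Hopf algebra $\U_\e$ is pointed, and its group-like elements are the $K_y$.
\end{prop}

\begin{proof}
We use the following consequence of the Leibniz rule.

$(*)$ If an $A$-submodule $M\subset\U_q$ is stable under a derivation $D$, then so are the subalgebras $\{x\mid xM\subset M\}$ and $\{x\mid Mx\subset M\}$.

Fix $i$ and put $M_i=\U_A^-R_i=\U_A^-\U_A^0A[E_i]$. By Lemma \ref{one}(a), and since $E_i$ commutes with $F_j$ for $j\ne i$, this module is stable under all $D_j^-$. It is also stable under right multiplication by $R_i$ and by all $F_j$. By $(*)$ we get $M_i\U_A^-\subset M_i$. So $M_i$ is a subalgebra.

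We claim that $D_i^+(M_i)\subset M_i$. We have
$$[D_i^+,D_j^-]=\delta_{ij}\hbar^{-1}[D_i^+(f_i),\,\cdot\,].$$
For $y\in Y_\e$ and homogeneous $x$ we have $\hbar^{-1}[K_y,x]\in AxK_y$. So by Lemma \ref{one}(b) the operator $[D_i^+,D_j^-]$ preserves $M_i$. It follows that the subalgebra $\{x\in M_i\mid D_i^+x\in M_i\}$ is stable under all $D_j^-$. It contains $R_i$ and all $F_j$, so it is $M_i$.

Now let $V=\U_A^-\U_A^0\U_A^+$. For each $i$ we have $V=M_i\U_A^+$. Hence $V$ is stable under $D_i^+$ and under left multiplication by $E_i,F_i,K_y$. Exchanging left with right and $E$ with $F$ shows that $R_i\U_A^+$, and hence $V$, is stable under $D_i^-$. By $(*)$ we obtain $\U_AV\subset V$, so $\U_A=V$. The multiplication map is injective because its source is free over $A$ and it is injective over $\CC(q)$.

The elements $e_i,f_i,K_i^{\ell_i},L_i^{\ell_i}$ are central modulo $\hbar\U_A$. By Lemma \ref{one}(c), the operators $\hbar^{-1}[\Delta e_i,\cdot\,]$ and $\hbar^{-1}[\Delta f_i,\cdot\,]$ therefore preserve $\U_A\otimes\U_A$. So the subalgebra $\Delta^{-1}(\U_A\otimes\U_A)$ is stable under the $D_i^\pm$, and it contains $\U_A$. The same argument applies to $S^{\pm1}$, since $S^{\pm1}(e_i)\in AK_i^{-\ell_i}e_i$ and $S^{\pm1}(f_i)\in Af_iL_i^{-\ell_i}$. The counit maps $V$ to $A$.

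Finally, filter $\U_\e^-\otimes\CC[Y]\otimes\U_\e^+$ by the sum of the absolute heights of the two outer factors. This is a coalgebra filtration, as it is over $\CC(q)$. Its first term $\CC[Y]$ therefore contains the coradical \cite[Lemma 5.3.4]{Mo}.
\end{proof}

\section{Geometric realization of the Frobenius center}\label{real}

The center $Z(\U_\e)$ has the Poisson bracket $\{a,b\}=\hbar^{-1}[\tilde a,\tilde b]\bmod\hbar$, where $\tilde a,\tilde b\in\U_A$ are arbitrary lifts. The \emph{Frobenius center} $Z_\e$ is the Poisson subalgebra generated by the $e_i$, the $f_i$ and the $K_y$ with $y\in X$. Our main result is the following.

\begin{thm}\label{main}
Let $(a_{ij})$ be any symmetrizable generalized Cartan matrix, let $\e$ be any root of unity, and take any datum satisfying (\ref{adm}). Then $Z_\e$ is a central Hopf subalgebra of $\U_\e$, and
$$Z_\e\simeq\CC[H]$$
as Poisson Hopf algebras, where $H$ is the dual Poisson group of $(\g_\e,X)$.
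\end{thm}

For untwisted affine type, a standard datum, and odd order prime to the $d_i$, this is \cite[Theorem 7.1]{DHR}. We first describe the group.

\begin{lem}\label{group}
$Z_\e$ is a Poisson Hopf algebra, and $\Spec Z_\e=T\ltimes N$ with $T=\Spec\CC[X]$ and $N$ pro-unipotent. The ideal of $T$ is generated by the homogeneous elements of non-zero degree. The ideal of $N$ is generated by the $K_y-1$, $y\in X$.
\end{lem}

\begin{proof}
The deformation $\U_A\otimes\U_A$ induces the tensor product bracket on $Z(\U_\e)^{\otimes2}$. So if $a,b$ are central and $\Delta a,\Delta b\in Z(\U_\e)^{\otimes 2}$, then
\begin{equation}\label{mult}
\Delta\{a,b\}=\{\Delta a,\Delta b\}.
\end{equation}
Similarly $S\{a,b\}=\{Sb,Sa\}$. With Lemma \ref{one}(c) this proves the first assertion.

Let $Z^\pm\subset\U_\e^\pm$ be the Poisson algebras generated by the $e_i$ and by the $f_i$ respectively. For $y\in X$ and $a$ central of degree $\nu$ we have
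\begin{equation}\label{rel}
\{K_y,a\}=\nu(y)K_ya,\qquad \{e_i,f_j\}=\delta_{ij}c_i(K_i^{\ell_i}-L_i^{\ell_i}).
\end{equation}
So $Z^-\CC[X]$ is a Poisson subalgebra. As $\{e_i,\cdot\}$ is a derivation of both the product and the bracket, it maps $Z^-$ into $Z^-\CC[X]$. Hence it preserves the subalgebra $Z'=Z^-\CC[X]Z^+$. So do $\{f_i,\cdot\}$ and $\{K_y,\cdot\}$. Thus $Z'$ contains all iterated brackets of the generators, and by Proposition \ref{tri}
$$Z_\e=Z^-\otimes\CC[X]\otimes Z^+.$$

The homogeneous elements of non-zero degree generate a Hopf ideal with quotient $\CC[X]$. This splits the homomorphism $\Spec Z_\e\to T$. The coordinate ring of its kernel $N$ is a quotient of the pointed Hopf algebra $Z_\e$ in which all group-like elements become $1$. Its coradical is therefore $\CC$ \cite[Corollary 5.3.5]{Mo}, which means that $N$ is pro-unipotent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
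Let $\m$ be the augmentation ideal of $Z_\e$, and let $\mathfrak l=\m/\m^2$. This is a $Q$-graded Lie bialgebra. As a Lie algebra it is generated by the classes of $e_i$, $f_i$ and $K_y-1$.

The additive map $y\mapsto K_y-1$ extends to a linear map $\h\to\mathfrak l$. It is injective, since restriction to $T$ is a left inverse. We regard $\h$ as a subspace of $\mathfrak l$. The class of $K_i^{\ell_i}-L_i^{\ell_i}$ is $\ell_i(\kappa_i+\lambda_i)=2d_i\ell_i^2h_i$. Let $\bar x_i^+$ and $\bar x_i^-$ be the classes of $e_i$ and of $f_i/(2c_id_i\ell_i^2)$. By (\ref{rel}),
$$[\h,\h]=0,\qquad [y,\bar x_i^\pm]=\pm\beta_i(y)\bar x_i^\pm,\qquad [\bar x_i^+,\bar x_j^-]=\delta_{ij}h_i.$$

Let $i\neq j$. The right hand side of Lemma \ref{two}(a) specializes into $\m^2$, so a power of $\ad\bar x_i^+$ kills $\bar x_j^+$. For the $\mathfrak{sl}_2$-triple $(\bar x_i^+,h_i,\bar x_i^-)$, the element $\bar x_j^+$ is a lowest weight vector of weight $a_{ij}^\e$. The module it generates is finite dimensional, hence irreducible. Therefore $(\ad\bar x_i^+)^{1-a^\e_{ij}}\bar x_j^+=0$. The same holds for the negative generators.

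We obtain a surjective graded homomorphism $\g_\e\to\mathfrak l$ which is injective on $\h$. By Theorem \ref{gk} it is an isomorphism. By Lemma \ref{one}(c), the cobracket of $\mathfrak l$ is given on generators by (\ref{cob}). Lemma \ref{group} now shows that $\Spec Z_\e$ satisfies Definition \ref{dual}, and we conclude by Lemma \ref{uniq}.
\end{proof}

\begin{cor}
(a) As a $Q$-graded algebra, $Z_\e\simeq\CC[X]\otimes\mathrm{Sym}(\n^+\oplus\n^-)$. Moreover $\U_\e$ is a free $Z_\e$-module.

(b) Let $\U_1(\g_\e)$ be the specialization at $1$ attached to the matrix $(a_{ij}^\e)$, the integers $\ell_i^2d_i$ and the datum $(X,\beta_i,\ell_i\kappa_i,\ell_i\lambda_i)$. There is a Frobenius isomorphism of Poisson Hopf algebras $\U_1(\g_\e)\simeq Z_\e$.
\end{cor}

\begin{proof}
For (a), use the exponential map of $N$, and Radford's theorem that a pointed Hopf algebra is free over any Hopf subalgebra \cite{Ra}. For (b), the definition of $\U_A$ shows that a specialization at $1$ equals its Frobenius center. So both sides are isomorphic to $\CC[H]$.
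\end{proof}

\section{The whole center in infinite type}\label{center}

In this section the Cartan matrix is indecomposable and not of finite type, the datum is standard, $\e$ has odd order, and $\ell_i>-a_{ij}$ for all $i\neq j$. We take $X=Y_\e$ and assume
$$Y=Y_\e+\sum_i\ZZ\kappa_i.$$
This holds for the algebra generated by the $E_i,F_i,K_i^{\pm1}$. It holds for every $Y$ if the order of $\e$ is prime to $\det(d_ia_{ij})$.

\begin{thm}\label{full}
The center $Z(\U_\e)$ is a Hopf subalgebra of $\U_\e$ and a Poisson Hopf algebra. The map $\Spec Z(\U_\e)\to H$ is a surjective morphism of Poisson groups with pro-unipotent kernel. In particular, if the center is integral over $Z_\e$, then it equals $Z_\e$.
\end{thm}

The proof uses finite dimensional submodules for the adjoint action, in the spirit of Joseph and Letzter \cite{JL}.

\begin{lem}\label{triv}
The $E_i$ and $F_i$ act by zero on every finite dimensional $Q$-graded $\U_\e$-module $V$.
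\end{lem}

\begin{proof}
By pulling back $V$ we may assume that $Y$ is free on the $\kappa_i$. Consider Lusztig's braid automorphisms \cite[Chapter 37]{Lu} and their inverses. Their values on the generators have only the denominators $q_i^r-q_i^{-r}$ with $1\le r\le -a_{ij}$, and these are units of $A$. By Remark \ref{dk} they act on $\U_\e$. They transform degrees by the simple reflections.

There are infinitely many real roots. So some real root $w\alpha_i$ is not a difference of two degrees of $V$. Let $\mathsf T$ be a product of braid automorphisms lifting $w$, and let $\rho(u)$ be the action of $\mathsf T(u)$ on $V$. Then $\rho(E_i)=0$.

If $\rho(E_j)=0$, the relation for $[E_j,F_j]$ gives $\rho(K_j^2)=1$. For a neighbor $k$ of $j$, conjugation by $K_j^2$ multiplies $E_k$ and $F_k$ by $\e^{\pm2d_ja_{jk}}$. This is not $1$, since $0<-a_{jk}<\ell_j$. So $\rho(E_k)=\rho(F_k)=0$. The diagram is connected and has at least two vertices, so $\rho$ kills all $E_k,F_k$. It then kills all homogeneous elements of non-zero degree, in particular $\mathsf T^{-1}(E_k)$ and $\mathsf T^{-1}(F_k)$.
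\end{proof}

\begin{proof}[Proof of Theorem \ref{full}]
The center is $Q$-graded. Let $z$ be a homogeneous central element. Let $V$ be the smallest subspace such that $\Delta z\in\U_\e\otimes V$, and write $\Delta z=\sum a_r\otimes b_r$ with $(b_r)$ a basis of $V$. The $a_r$ are linearly independent. The space $V$ is finite dimensional and graded, hence stable under conjugation by the $K_y$.

The adjoint action of the other generators is
$$\ad(E_i)b=E_ib-K_ibK_i^{-1}E_i,\qquad \ad(F_i)b=[F_i,b]K_i.$$
As $\Delta z$ commutes with $K_i\otimes K_i$, we have $\sum a_rK_i\otimes b_r=\sum K_ia_r\otimes K_ib_rK_i^{-1}$. The equations $[\Delta E_i,\Delta z]=0$ and $[\Delta F_i,\Delta z](1\otimes K_i)=0$ then read
$$\sum K_ia_r\otimes\ad(E_i)b_r=\sum[a_r,E_i]\otimes b_r,$$
$$\sum a_r\otimes\ad(F_i)b_r=\sum\big(a_rF_i\otimes b_r-F_ia_r\otimes K_i^{-1}b_rK_i\big).$$
Both right hand sides lie in $\U_\e\otimes V$. Hence $V$ is a graded submodule for the adjoint action.

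By Lemma \ref{triv}, $\ad(E_i)$ and $\ad(F_i)$ vanish on $V$. So $\ad(K_i)^2=1$ on $V$, and $\ad(K_i)=1$ on $V$ because $\ad(K_i)$ has odd order. By the assumption on $Y$, the space $V$ commutes with all $K_y$. It then commutes with all $E_i$ and $F_i$. We have shown that $\Delta Z(\U_\e)\subset\U_\e\otimes Z(\U_\e)$.

The antipode is a bijection of the center and reverses the coproduct. So also $\Delta Z(\U_\e)\subset Z(\U_\e)\otimes\U_\e$. Thus the center is a Hopf subalgebra, and it is a Poisson Hopf algebra by (\ref{mult}).

An inclusion of commutative Hopf algebras gives a surjection of affine groups. The center is pointed, and its group-like elements are the $K_y$ with $y\in Y_\e$, which lie in $Z_\e$. As in Lemma \ref{group}, the kernel is pro-unipotent. Its coordinate ring is a polynomial ring, and this is integral over $\CC$ only if the kernel is trivial.
\end{proof}

\section{Symplectic leaves of the analytic dual group}\label{symp}

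We now turn to the setting of \cite{DHR}. We show that leaves and conjugacy classes correspond bijectively (Proposition \ref{conn}), and then we pass to bundles.

\subsection{Description}

Let $G$ be simple and simply connected of rank $n$. Let $LG$ be the group of germs at $0$ of holomorphic maps from a punctured disc to $G$. Let $\hat G$ be its basic central extension by $\CC^*$, extended by rotations as in \cite[Section 4]{DHR}. The last coordinate is a homomorphism $r:\hat G\to\CC^*$, and $g$ rotates loops by $r(g)^2$.

Let $\hat T$ be the standard torus of $\hat G$. The simple coroots $\alpha_0^\vee,\dots,\alpha_n^\vee$ form a basis of the cocharacters of $\hat T\cap\ker r$. Let $N^+$ consist of the germs holomorphic at $0$ whose value at $0$ is in the positive unipotent subgroup. Let $N^-$ consist of the holomorphic maps on $\mathbb P^1\setminus\{0\}$ whose value at $\infty$ is in the negative one. The analytic dual group is the union over $\Gamma\in\CC^*$ of the sets
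$$H_\Gamma=\{(tu_+,t^{-1}u_-)\mid t\in\hat T,\ r(t)=\Gamma,\ u_\pm\in N^\pm\}.$$
The map $\gamma(a,b)=a^{-1}b$ sends $H_\Gamma$ to $\hat G_\Gamma:=r^{-1}(\Gamma^{-2})$. As in \cite{DHR}, the symplectic leaves in $H_\Gamma$ are the connected components of the preimages of conjugacy classes of $\hat G$.

Put $\Theta=\Gamma^4$. An element $x\in\hat G_\Gamma$ acts on the trivial $G$-bundle over the germ of the punctured disc by $(z,g)\mapsto(pz,a(z)g)$, where $p=\Theta^{\pm1}$ does not depend on $x$. If $|\Gamma|\neq1$, the quotient is a holomorphic $G$-bundle $P_x$ on $\mathcal E=\CC^*/\Theta^\ZZ$. We call $P$ semistable if the vector bundle $\ad P$ is semistable, and unstable otherwise.

\begin{thm}\label{leaves}
Let $|\Gamma|\neq1$.

(a) Every leaf in $H_\Gamma$ contains a pair of loops holomorphic on $\CC^*$.

(b) The map $h\mapsto P_{\gamma(h)}$ sends the set of leaves onto the set of isomorphism classes of $G$-bundles modulo translations of $\mathcal E$.

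(c) A semistable bundle is isomorphic to its translates. The central $\CC^*$ acts transitively on the leaves above it, with finite stabilizers.

(d) There is exactly one leaf above each translation class of unstable bundles.
\end{thm}

\begin{rem}
In \cite[Theorem 7.2]{DHR} the holomorphic leaves are indexed by $\{G\text{-bundles}\}\times(\ZZ/2\ZZ)^n\times\CC^*$. By Theorem \ref{leaves} the finite factor has to be removed. For unstable bundles the factor $\CC^*$ has to be removed too, and translates have to be identified. For example, the unstable $SL_2$-bundles are the $\mathcal L\oplus\mathcal L^{-1}$ with $\deg\mathcal L\geq1$, and the corresponding leaves are indexed by $\deg\mathcal L$ alone.
\end{rem}

\subsection{Leaves and conjugacy classes}

A holomorphic family in $\hat G$ is understood to be given, locally in the parameter, by loops defined on a fixed punctured disc. Let $\Omega=N^+\hat TN^-$ be the big cell. We use the following standard facts on Birkhoff factorization \cite[Chapter 8]{PS}, which pass to germs by restriction to a small circle \cite[Theorem 4.3]{DHR}.

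\begin{itemize}
\item Every loop is a product $g_+z^\mu g_-$, where $g_+$ is holomorphic at $0$, $g_-$ is holomorphic on $\mathbb P^1\setminus\{0\}$, and $\mu$ is a cocharacter.
\item The three factors of an element of $\Omega$ are unique. In a holomorphic family, the parameters sent outside $\Omega$ form an analytic subset, and away from it the factors are holomorphic.
\end{itemize}

Let $\theta:\Omega\to\hat T$ be the middle factor. A point of $H_\Gamma$ above $x\in\Omega\cap\hat G_\Gamma$ is a solution of $t^{-2}=\theta(x)$, $r(t)=\Gamma$. So $\gamma:H_\Gamma\to\Omega\cap\hat G_\Gamma$ is a Galois covering, whose group is generated by the $\alpha_i^\vee(-1)$.

\begin{lem}\label{fam}
Any two points of $\hat G$ lie in a holomorphic family parametrized by some $\CC^k$.
\end{lem}

\begin{proof}
It suffices to join any element to $1$, and families can be multiplied. The families $g_+(sz)$ and $g_-(z/s)$, $s\in\CC$, join $g_\pm$ to constant loops. Since $G$ is simply connected, constant loops and the $z^\mu$ are products of elements $\exp(f(z)v)$, with $v$ a root vector and $f$ a Laurent polynomial. These are joined to $1$ by scaling $f$. The families lift to the central extension because $\CC^*$-bundles on $\CC^k$ are trivial. The central $\CC^*$ and the rotations are covered by exponentials.
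\end{proof}

The next result is an affine counterpart of the connectedness statement for finite type in \cite{DKP2}. It allows $|\Gamma|=1$.

\begin{prop}\label{conn}
Suppose that $\Theta\ne1$. The preimage in $H_\Gamma$ of every conjugacy class $\mathcal O\subset\hat G_\Gamma$ is non-empty and path-connected.
\end{prop}

\begin{proof}
Let $x\in\mathcal O$, and take a family $g(s)$ through $1$ and $x^{-1}$. Each of the conditions $g(s)\notin\Omega$ and $g(s)x\notin\Omega$ defines a proper analytic subset. So there are $b\in N^+\hat T$ and $u\in N^-$ with $bux\in\Omega$. It follows that
\begin{equation}\label{meet}
uxu^{-1}\in\Omega\quad\text{for some }u\in N^-.
\end{equation}

Next suppose that $x$ and $gxg^{-1}$ lie in $\Omega$, and take a family $g(s)$ through $1$ and $g$. The set where $g(s)xg(s)^{-1}\in\Omega$ is the complement of a proper analytic subset of $\CC^k$. Hence $\mathcal O\cap\Omega$ is path-connected. It remains to find, for each $i$, a closed path in $\mathcal O\cap\Omega$ with monodromy $\alpha_i^\vee(-1)$.

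Let $\varphi_i:SL_2\to\hat G$ correspond to $\alpha_i$. Let $N_i^\pm\subset N^\pm$ be the unipotent radicals of the corresponding minimal parabolic subgroups; they are normalized by $\varphi_i(SL_2)$. The big cell consists of the products
$$x=v_+\,t_0\,\varphi_i(m)\,v_-,\qquad v_\pm\in N_i^\pm,\quad t_0\in\ker\alpha_i\subset\hat T,\quad m_{22}\neq0,$$
and $\theta(x)=t_0\,\alpha_i^\vee(m_{22})^{-1}$. Conjugation by $\varphi_i(SL_2)$ fixes $t_0$ and conjugates $m$.

Call $i$ \emph{good} if $m\neq\pm1$ for some $x\in\mathcal O\cap\Omega$. In that case a conjugate $m'$ of $m$ has $m'_{21}\ne0$. Conjugating $m'$ by $\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ makes its lower right entry $m'_{22}-sm'_{21}$. Let $s$ run along a circle around the zero of this function. We get a closed path in $\mathcal O\cap\Omega$ along which $\theta$ winds by $-\alpha_i^\vee$. Its monodromy is $\alpha_i^\vee(-1)$.

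If $j$ is not good, then $\alpha_j(\theta(x))=1$ on all of $\mathcal O\cap\Omega$. The basic imaginary root is a sum of simple roots, and its value at $\theta(x)$ is $\Theta^{-1}\neq1$. So some vertex is good. If $i$ is good and $j$ is a neighbor of $i$, then $\alpha_j\circ\theta$ is not constant on the path above, so $j$ is good. The affine diagram is connected, hence all vertices are good.
\end{proof}

\subsection{Elliptic curve}

The passage from twisted conjugacy classes to bundles is due to Looijenga (see \cite{BG}). For holomorphic loops, the effect of the central extension and of rotations was studied by Helmke and Slodowy \cite{HS} (see also \cite{MW}). We claim no novelty for this step, and include a direct proof of what we need.

\begin{proof}[Proof of Theorem \ref{leaves}]
By Proposition \ref{conn}, the leaves correspond bijectively to the conjugacy classes in $\hat G_\Gamma$.

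Every punctured disc maps onto $\mathcal E$. So isomorphisms $P_x\simeq P_{x'}$ are the same as elements of $LG$ conjugating $x$ to $x'$ modulo the central $\CC^*$. Conjugation by a rotation replaces $P_x$ by a translate. Every $G$-bundle on $\mathcal E$ becomes trivial on $\CC^*$, so it is $P_x$ for some $x$ holomorphic on $\CC^*$. This proves (b). For such an $x$ the element (\ref{meet}) is holomorphic on $\CC^*$. So is its factor in $N^-$, and therefore its factor in $N^+$. This proves (a).

Fix $x$ holomorphic on $\CC^*$ and put $P=P_x$. Let $\Sigma$ be the centralizer of its image in $\hat G/\CC^*$, so that $\Sigma\cap LG=\Aut P$. The equation $gxg^{-1}=\phi(g)x$ defines a character $\phi:\Sigma\to\CC^*$. The conjugacy classes above the translation class of $P$ are indexed by $\CC^*/\phi(\Sigma)$.

Let $W$ be the space of holomorphic maps $\CC^*\to\mathrm{Lie}(G)$. The operator $\Ad x$ acts on $W\oplus\CC c\oplus\CC d$ and preserves the invariant form, for which $(c,d)=1$. It induces an orthogonal operator $J$ on $W=c^\perp/\CC c$. Since $\CC^*$ is a Stein $\ZZ$-covering of $\mathcal E$, the kernel and cokernel of $J-1$ are $H^0(\mathcal E,\ad P)$ and $H^1(\mathcal E,\ad P)$. They have the same finite dimension by Riemann-Roch. The image of $J-1$ is orthogonal to the kernel and the form is non-degenerate, so
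$$\mathrm{Im}(J-1)=\ker(J-1)^\perp.$$

For $v\in\ker(J-1)$ write $\Ad(x)v=v+\chi(v)c$. Then $-\chi$ is the differential of $\phi$ on $\Aut P$. Write also $\Ad(x)d\equiv d+\eta$ modulo $\CC c$, with $\eta\in W$. Invariance of $(d,v)$ gives $(\eta,v)=-\chi(v)$. Therefore $\chi=0$ if and only if $\eta\in\mathrm{Im}(J-1)$. This means that some $\xi\in d+W$ is fixed by $\Ad x$ modulo $\CC c$. Such a $\xi$ is precisely a holomorphic connection on $P$.

Now $P$ has a holomorphic connection if and only if $\ad P$ has one, because $\mathrm{Lie}(G)$ is a direct summand of the $G$-module $\mathrm{End}(\mathrm{Lie}(G))$. By Weil's criterion \cite{A2}, this holds if and only if all indecomposable summands of $\ad P$ have degree $0$. Indecomposable bundles on an elliptic curve are semistable, as follows from \cite{A1}. So $\chi=0$ if and only if $P$ is semistable.

If $P$ is unstable, $\phi$ is non-trivial on a one-parameter subgroup, hence surjective. This proves (d).

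If $P$ is semistable, take $\xi$ as above and write $\Ad(x)\xi=\xi+kc$. Invariance of $(\xi,\xi)$ gives $k=0$. The flow of $\xi$, which is parallel transport, is thus a one-parameter subgroup of $\Sigma$ on which $\phi=1$. It maps onto the group of rotations. So $P$ is isomorphic to its translates, and $\phi(\Sigma)=\phi(\Aut P)$. This group is finite, because $\chi=0$ and the algebraic group $\Aut P$ has finitely many components. This proves (c).
\end{proof}

\section{Conclusion}\label{conc}

By Theorem \ref{main}, the characters of the Frobenius center form the dual Poisson group of $\g_\e$ in every symmetrizable type. In the setting of Theorem \ref{full}, the characters of the whole center form a group too. In particular, a tensor product of two modules with central characters has a central character, which is false in finite type.

Three questions are not settled here. The first is whether the pro-unipotent kernel of Theorem \ref{full} is trivial in indefinite type; in affine type the center is known explicitly from \cite{BK, Da1, Da2}. The second is the analogue of Theorem \ref{leaves} for twisted loop groups. These occur through $\g_\e$ at even roots of unity, even when $\g$ is untwisted. The third is the case $|\Gamma|=1$. For $\Gamma^4\neq1$, Proposition \ref{conn} reduces it to the classification of conjugacy classes, which we have not carried out.

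\end{document}
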